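# Collective excitations of trapped binary Bose condensates with interphase boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamic equations of a miscible mixture of two Bose condensates in concentric isotropic harmonic traps are solved exactly when the binary phase coexists with one or both one-component phases. The masses, trap frequencies and particle numbers of the two species may all differ. In the binary phase the modes are superpositions of one-component modes of varying radius, with a weight obeying Heun's equation. For each of the two possible arrangements of the phases we obtain an explicit entire function whose zeros are exactly the squared mode frequencies. For nearly coinciding clouds we also give the frequency shifts in closed form, for anisotropic traps as well. They show that the frequencies generally have a kink at the particle-number ratio to which the known two-branch spectrum is confined.

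---

Mixtures of Bose condensates have been available since the experiment of Myatt et al. [1], and the frequency of their relative oscillation has been measured to about one percent [2]. Their ground states are well understood in the Thomas-Fermi approximation [3,4]. In the same approximation Stringari [5] found the long-wavelength modes of a single condensate. Graham and Walls [6] showed that a binary mixture in isotropic traps has two such sets of modes,

$$\omega^2=\omega_\pm^2\Lambda ,\qquad \Lambda=2n^2+2nl+3n+l ,\tag{1}$$

with prefactors determined by the trap frequencies and scattering lengths. Their solution requires both clouds to end on the same surface, which happens for at most one value of $N_2/N_1$. At all other values there are interphase boundaries, and Ref. [6] left that case to numerical work.

Later studies have used numerical methods [7], polynomial solutions on which no boundary conditions are imposed [8], the limit of a small minority component [9], and sum rules [2,10]. The closest exact result is that of Svidzinsky and Chui [11] for *immiscible* condensates. There the species do not overlap, and one matches two one-component solutions. For miscible condensates the overlap region obeys a coupled system of fourth order, and we know of no earlier solution of the resulting boundary value problem.

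Here we solve that problem. We reduce the fourth-order system to a hypergeometric equation and a Heun equation, and obtain the complete spectrum for isotropic traps as the zeros of the functions (24) and (25) below. We then consider traps of arbitrary common anisotropy, with $N_2/N_1$ exceeding the special value of Ref. [6] by a small fraction $\xi$. We show that a mode of polynomial degree $d$ (in isotropic traps $d=2n+l$) is shifted to

$$\omega^2=\omega_\pm^2\Lambda\left[1+\frac{2d+3}{5}\,\eta_\pm\Big(1-\frac{\omega_\pm^2}{\Omega_2^2}\Big)\xi+O(\xi^2\ln\xi)\right],\tag{2}$$

barring accidental degeneracies. Here $\Omega_2$ is the trap frequency of the species in excess, and $\eta_\pm$, given in (30), is its share of the kinetic energy of the mode.

We start from the Gross-Pitaevskii equations

$$i\hbar\dot\psi_i=\Big(-\frac{\hbar^2\nabla^2}{2m_i}+\kappa_i s+\sum_j g_{ij}|\psi_j|^2\Big)\psi_i ,\qquad \kappa_i=\tfrac12m_i\Omega_i^2,\quad s=r^2 .\tag{3}$$

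The matrix $G=(g_{ij})$ is assumed positive definite, with $g_{12}\neq0$ of either sign, and we put $K=G^{-1}$. The Thomas-Fermi densities are continuous. In the one-component phase $[j]$ one has $n_j=(\mu_j-\kappa_js)/g_{jj}$, and in the binary phase $[12]$

$$n_i=A_i-B_is,\qquad A=K\mu,\quad B=K\kappa .\tag{4}$$

We use the abbreviations

$$\alpha_i=4A_i/m_i,\qquad \beta_i=4B_i/m_i,\qquad t_i=1/s_i=B_i/A_i ,\tag{5}$$

and regard $\alpha,\beta$ as diagonal matrices.

As $s$ grows, the point $\mu-\kappa s$ moves on a straight line. The phases $[1]$, $[12]$, $[2]$ and the vacuum occupy four convex sectors of its plane, in this cyclic order, and the line never leaves the vacuum sector once it has entered it. If the line passes through the origin, then $t_1=t_2$, which is the case of Ref. [6]. Otherwise, calling the outermost species 2, there are two arrangements:

* **(I)** $t_1>0$ and $t_2<t_1$. The binary phase fills $s<s_1$ and is surrounded by a shell of $[2]$ extending to $s_0=\mu_2/\kappa_2$.
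* **(II)** $t_2>t_1>0$. A core of $[1]$ fills $s<s_2$, the binary phase fills $s_2<s<s_1$, and the shell of $[2]$ follows.

We exclude the single ratio $N_2/N_1$ separating (I) from (II), at which $A_2=0$.

Let $\rho_i$ and $\varphi_i$ be the density and phase fluctuations. Linearising (3) and dropping the quantum pressure gives, wherever $n_i>0$,

$$-\hbar\dot\varphi_i=u_i\equiv\sum_jg_{ij}\rho_j,\qquad \ddot\rho_i=\frac1{m_i}\nabla\cdot(n_i\nabla u_i).\tag{6}$$

The kinetic and interaction energies define the forms

$$\mathcal N(u,w)=\sum_i\int\frac{n_i}{m_i}\nabla u_i\cdot\nabla w_i,\qquad 
\mathcal D(u,w)=\int_{[12]}u\cdot Kw+\sum_j\int_{[j]}\frac{u_jw_j}{g_{jj}} .\tag{7}$$

A mode is a function $u$ of finite norm $\|u\|^2=\mathcal N(u,u)+\mathcal D(u,u)$ that satisfies $\mathcal N(u,w)=\omega^2\mathcal D(u,w)$ for all $w$ of finite norm.

This fixes the boundary conditions. For a species present on both sides of an interphase boundary, the phase, and hence $u_i$, is continuous together with its normal derivative. Its density fluctuation therefore jumps. At $s_1$,

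$$g_{22}(\rho_2^{\rm out}-\rho_2^{\rm in})=g_{12}\rho_1^{\rm in}.\tag{8}$$

Equation (8) replaces the continuity of $\rho_i$ stated in the preprint of Ref. [6]. The centre-of-mass mode for $\Omega_1=\Omega_2$ confirms it: there $\rho_i\propto\partial_zn_i$, and $n_2$ has a kink at $s_1$ of just this size.

Each $n_i$ is bounded below by a multiple of the distance to the edge of its support. Along a ray, Schwarz's inequality gives $|w_i(r)-w_i(r')|^2\le\int n_i|\partial_rw_i|^2dr\int dr/n_i$, and the last factor grows only logarithmically at the edge. Averaging $r'$ over the interior, we find for a layer of small thickness $\tau$ at the edge

$$\int_{\rm layer}w_i^2\le {\rm const}\;\tau\,|\ln\tau|\;\|w\|^2 .\tag{9}$$

Together with Rellich's compactness theorem in the interior, this shows that the spectrum is discrete and the modes are complete.

We now separate variables, $u_i=r^lY_{lm}f_i(s)e^{i\omega t}$, and write $\gamma=l+\frac32$ and $\theta=s\,d/ds$. In the binary phase (6) becomes

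$$\alpha\,s^{-1}\theta(\theta+\gamma-1)f=\big[\beta Q(\theta)-\omega^2K\big]f,\qquad Q(k)=k(k+\gamma)+\tfrac l2 .\tag{10}$$

For any $\lambda\ne0$ define $a,b$ by

$$Q(k)-\frac{\omega^2}{\lambda}=(k+a)(k+b),\qquad a,b=\frac\gamma2\mp\sqrt{\frac{\gamma^2}4-\frac l2+\frac{\omega^2}\lambda}.\tag{11}$$

In the phase $[j]$, with $z=\kappa_js/\mu_j$ and $\lambda=2\Omega_j^2$, the analogue of (10) is the hypergeometric equation $z^{-1}\theta(\theta+\gamma-1)h=(\theta+a)(\theta+b)h$. We need its solutions

$$h^0_\lambda=F(a,b;\gamma;z),\quad h^1_\lambda=F(a,b;1;1-z),\quad h^*_\lambda=z^{1-\gamma}F(1-a,1-b;2-\gamma;z),\tag{12}$$

which are entire in $\omega^2$. Since $a+b=\gamma$ is half-integer, the standard connection formulas [12] give

$$h^0=-\frac{\Gamma(\gamma)}{\Gamma(a)\Gamma(b)}\ln(1-z)+O(1)\quad(z\to1),\qquad h^1=\frac{\Gamma(\gamma-1)}{\Gamma(a)\Gamma(b)}\,h^*+{\rm const}\;h^0 .\tag{13}$$

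Finite energy excludes the logarithm and the power $z^{1-\gamma}$. Hence in the outer shell $f_2$ is proportional to $H_2(s)=h^1_{2\Omega_2^2}(\kappa_2s/\mu_2)$. In the core of case (II), $f_1$ is proportional to $H_1(s)=h^0_{2\Omega_1^2}(\kappa_1s/\mu_1)$.

To state the conditions at the edges of the binary phase, write (10) as

$$f_i'=\frac{J_i}{s^\gamma(\alpha_i-\beta_is)},\qquad J_i'=s^{\gamma-1}\Big[\frac l2\beta_if_i-\omega^2(Kf)_i\Big].\tag{14}$$

The matrix of this system is traceless, so the Wronskian of four solutions $(f,J)$ is constant. At $s_j$ the matrix has a simple pole with a nilpotent residue $Z$ of rank one. A fundamental matrix there is $X(s)[1+Z\ln(s-s_j)]$, with $X$ holomorphic, $X(s_j)=1$, and $X$ entire in $\omega^2$ [13]. Thus $J_j$, and the amplitude and slope of the other species, have limits at $s_j$, while

$$f_j=-\frac{L_j[f]}{\beta_js_j^\gamma}\ln|s-s_j|+O(1),\qquad L_j[f]\equiv J_j(s_j).\tag{15}$$

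The energy is finite near $s_j$ exactly when $L_j[f]=0$, and then $f$ is holomorphic there. The solution joins the neighbouring one-component phase exactly when, in addition, $M_j[f]=0$, where

$$M_1[f]=(f_2'H_2-f_2H_2')_{s=s_1},\qquad M_2[f]=(f_1'H_1-f_1H_1')_{s=s_2}.\tag{16}$$

Let us now solve (10), assuming for the moment that $t_2\ne0$. Let $\lambda_+>\lambda_-$ be the roots of $\det(\beta-\lambda K)=0$. They are real because $K$ is positive definite, distinct because $K_{12}\neq0$, and $\lambda_+>0$ because $\beta_1>0$. For equal masses $\omega_\pm^2=\lambda_\pm/2$ are the prefactors in (1), and we use this as their definition in general. Denote by $a_\pm,b_\pm$ the numbers (11) for $\lambda_\pm$, and put $p_\pm(k)=(k+a_\pm)(k+b_\pm)$. Then

$$\beta Q(\theta)-\omega^2K=\beta\,p_+(\theta)-\omega^2E,\qquad E=K-\beta/\lambda_+ .\tag{17}$$

The reduction rests on the fact that $E$ has rank one, so that $E_{ik}E_{kj}=E_{ij}E_{kk}$.

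From here on $t$ denotes a complex variable, physically an inverse squared radius, and $\vartheta=t\,d/dt$. Consider the scalar equation

$$(\vartheta-a_+)(\vartheta-b_+)\,y+\omega^2\sum_{k=1,2}\frac{E_{kk}}{\alpha_k(t-t_k)}\,y=0 .\tag{18}$$

It has four regular singular points, $0,t_1,t_2,\infty$, and is therefore a Heun equation. Its exponents at $t_1$ and $t_2$ are $0$ and $1$. At $t=0$ they are $a_-$ and $b_-$, because $\sum_kE_{kk}/\beta_k={\rm tr}\,\beta^{-1}K-2/\lambda_+=1/\lambda_--1/\lambda_+$.

Let $y_j$ be the solution holomorphic at $t_j$ with $y_j=0$ and $\vartheta y_j=1$ there. For a scalar function $\psi(t)$ define the two-component vector

$$I^{(j)}_i[\psi]=\delta_{ij}\,\psi(t_j)+\frac{\omega^2E_{ij}}{\alpha_i}\int_0^{t_j}\frac{y_j(t)\,\psi(t)}{t-t_i}\,\frac{dt}t .\tag{19}$$

The path is the circular arc in the upper half plane that meets the real axis at $45^\circ$.

Near $t=0$ our functions $\psi$ will be combinations of power series multiplied by $1$ or $t^{1-\gamma}$. If the integral diverges there, it is defined by inserting $(t/t_j)^\epsilon$ and continuing analytically from large $\epsilon$ to $\epsilon=0$. No pole lies at $\epsilon=0$ unless $a_-$ or $b_-$ is an integer. We call $\omega^2$ *generic* if none of $a_\pm,b_\pm$ is an integer. This omits a discrete set, which will be restored by continuity.

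The basic property of (19) is

$$\alpha\,I^{(j)}[t\,p_+(\vartheta)\psi]-\beta\,I^{(j)}[p_+(\vartheta)\psi]+\omega^2E\,I^{(j)}[\psi]=0 .\tag{20}$$

To prove it, note that in component $i$ the first two terms combine to $\omega^2E_{ij}\int y_j\,p_+(\vartheta)\psi\,dt/t$. Integrate by parts twice. For large $\epsilon$ the lower limit contributes nothing, and the terms from differentiating $t^\epsilon$ vanish on continuation to $\epsilon=0$. The upper limit gives $[y_j\vartheta\psi-\psi\vartheta y_j+\gamma y_j\psi]_{t_j}=-\psi(t_j)$. Using (18), we obtain

$$-\omega^2E_{ij}\Big[\psi(t_j)+\omega^2\sum_k\frac{E_{kk}}{\alpha_k}\int_0^{t_j}\frac{y_j\psi}{t-t_k}\frac{dt}t\Big].$$

Since $E_{ij}E_{kk}=E_{ik}E_{kj}$, this cancels the third term of (20).

Now take $\psi(t)=h(st)$, where $h$ is any of the functions (12) with $\lambda=\lambda_+$, continued through the upper half plane. On such a function $\theta=\vartheta$, and the hypergeometric equation reads $s^{-1}\theta(\theta+\gamma-1)\psi=t\,p_+(\vartheta)\psi$. By (17), the identity (20) then becomes (10). Hence

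$$f^{(j,\sigma)}(s)=I^{(j)}\big[h^\sigma_{\lambda_+}(st)\big],\qquad j=1,2,\quad\sigma=0,1,*\tag{21}$$

are solutions in the binary phase. Each is a superposition of one-component solutions belonging to clouds of squared radius $1/t$. The method is akin to the Euler transformations that lower the order of Fuchsian systems [14].

The singularities of (21) can be read off. The function $h^1$ is regular at $z=1$, so $f^{(j,1)}$ is regular at both edges of the binary phase. For $f^{(j,0)}$ and positive $s$, the argument $st$ meets the branch point $1$ only if $s=s_j$ and $t=t_j$. The integral in (19) stays bounded as $s\to s_j$, so the logarithm comes from the first term alone. By (13) and (15), at an edge $s_k$,

$$L_k[f^{(j,1)}]=0,\qquad L_k[f^{(j,0)}]=\delta_{jk}\,\frac{\beta_ks_k^\gamma\,\Gamma(\gamma)}{\Gamma(a_+)\Gamma(b_+)} .\tag{22}$$

To show that no solutions are missed, we compute their determinants. Put $W^{(j)}(k)=I^{(j)}[t^k]$, where $k$ or, in case (II), $k+\gamma$ is an integer, and let $C(k)=\det(W^{(1)},W^{(2)})$. Equation (20) gives

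$$p_+(k)\,\alpha\,W^{(j)}(k+1)=[\beta Q(k)-\omega^2K]\,W^{(j)}(k).$$

The bracket has determinant $\beta_1\beta_2\,p_+(k)p_-(k)$, so $C(k+1)=t_1t_2\,C(k)\,p_-(k)/p_+(k)$.

The path in (19) lies inside $|t|\le|t_j|$ and reaches that circle transversally, and $y_j/(t-t_i)$ is bounded at its end. Therefore $W_i^{(j)}(k)=t_j^k[\delta_{ij}+O(1/k)]$, and $C(k)/(t_1t_2)^k\to1$ for $k\to+\infty$. The recursion and this limit fix $C$ uniquely:

$$C(k)=(t_1t_2)^k\,\frac{\Gamma(k+a_-)\Gamma(k+b_-)}{\Gamma(k+a_+)\Gamma(k+b_+)} .\tag{23}$$

The ratio of gamma functions does tend to one, since $a_++b_+=a_-+b_-$.

We can now find the spectrum, beginning with case (I). The solutions of (10) with finite energy at the origin are the power series with arbitrary $f(0)$. Let $D_{\rm I}$ be the $2\times2$ determinant of the functionals $L_1,M_1$ on the solutions with $f(0)=(1,0)$ and $(0,1)$. It is entire in $\omega^2$, and it vanishes exactly when a mode exists.

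For generic $\omega^2$ we may change to the basis $f^{(1,0)},f^{(2,0)}$, whose values at the origin have determinant $C(0)\ne0$. By (22), $D_{\rm I}=L_1[f^{(1,0)}]\,M_1[f^{(2,0)}]/C(0)$. Inserting (22) and (23) gives $D_{\rm I}=\beta_1s_1^\gamma\Gamma(\gamma)\,\Delta_{\rm I}$, with

$$\boxed{\;\Delta_{\rm I}(\omega^2)=\frac{M_1[f^{(2,0)}]}{\Gamma(a_-)\Gamma(b_-)}\;}\tag{24}$$

Here the path may be taken along the real axis, since $t_1$ does not lie between $0$ and $t_2$.

In case (II), let $D_{\rm II}$ be the $4\times4$ determinant of $L_1,L_2,M_1,M_2$ on four solutions with fixed initial data of unit Wronskian at an interior point of the binary phase. It too is entire and vanishes exactly when a mode exists. In the basis $f^{(1,0)},f^{(2,0)},f^{(1,1)},f^{(2,1)}$ the matrix is block triangular by (22). Its determinant is a nonzero constant times $[\Gamma(a_+)\Gamma(b_+)]^{-2}\det M_i[f^{(j,1)}]$, and this must be divided by the Wronskian of the basis.

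To evaluate the Wronskian, continue to $s\to0$ through the first quadrant, which keeps $st$ in the upper half plane. Use (13) to replace $f^{(j,1)}$ by $f^{(j,*)}$. In this limit $f^{(j,0)}\to W^{(j)}(0)$ and $s^{\gamma-1}f^{(j,*)}\to W^{(j)}(1-\gamma)$. The Wronskian is thus

$$\Big[\frac{\Gamma(\gamma-1)}{\Gamma(a_+)\Gamma(b_+)}\Big]^2(1-\gamma)^2\,\alpha_1\alpha_2\,C(0)\,C(1-\gamma).$$

It is nonzero for generic $\omega^2$, so the four functions are indeed a basis. Since $1-\gamma+a=1-b$, Eq. (23) and the reflection formula give

$$C(0)\,C(1-\gamma)=(t_1t_2)^{1-\gamma}\,\frac{\sin\pi a_+\sin\pi b_+}{\sin\pi a_-\sin\pi b_-}.$$

Hence $D_{\rm II}$ is a nonzero constant, independent of $\omega$, times

$$\boxed{\;\Delta_{\rm II}(\omega^2)=\frac{\sin\pi a_-\sin\pi b_-}{\sin\pi a_+\sin\pi b_+}\;\det\begin{pmatrix}M_1[f^{(1,1)}]&M_1[f^{(2,1)}]\\ M_2[f^{(1,1)}]&M_2[f^{(2,1)}]\end{pmatrix}}\tag{25}$$

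Because $D_{\rm I}$ and $D_{\rm II}$ are entire, the singularities of (24) and (25) at nongeneric frequencies are removable. *The zeros of these entire functions are precisely the squared frequencies of the modes with angular momentum $l$.* None is missing and none is spurious.

For $|t_2|<t_1$, case (I) has a second form without integrals, which also covers the value $t_2=0$ omitted so far. The Taylor coefficients of $f=\sum c_ks^k$ obey

$$c_{k+1}=T_kc_k,\qquad T_k=\frac{\alpha^{-1}[\beta Q(k)-\omega^2K]}{(k+1)(k+\gamma)} .\tag{26}$$

The only possible singularity in $|s|\le s_1$ is the logarithm at $s_1$. Expanding the contour in Cauchy's formula for $c_k$ onto the cut at $s_1$ gives $k\,s_1^k(c_k)_1\to L_1[f]/\beta_1s_1^\gamma$. The row vector

$$(\ell_1,\ell_2)=\lim_{k\to\infty}k\,s_1^k\,(1,0)\,T_{k-1}\cdots T_0$$

therefore exists. The solution $f$ with $c_0=(-\ell_2,\ell_1)$ has $L_1[f]=0$, its series converges beyond $s_1$, and $D_{\rm I}=\beta_1s_1^\gamma M_1[f]$. The termination of the series in Ref. [6] is thus replaced by the choice of the minimal solution of a recursion, as in Leaver's treatment of black-hole modes [15].

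As an example, let $\Omega_1=\Omega_2=\Omega$ and $\omega^2=l\Omega^2$. Then $T_0$ annihilates the vector $(m_1,m_2)$, and $H_1=H_2=1$. This constant vector satisfies all boundary conditions, so the familiar surface modes persist at every particle number, as they must.

We turn to the derivation of (2), now allowing $s=\sum_a\varepsilon_a^2x_a^2$, so that species $i$ has trap frequencies $\varepsilon_a\Omega_i$. The densities are the same functions of $s$ as before, and (6)–(9) remain valid. Suppose $B_1,B_2>0$, which is the condition that the binary phase can fill the trap. The frequencies do not depend on the overall size of the cloud, so we set $s_1=1$ and $s_2=1+\delta$ with $\delta\ge0$. Continuity of $n_2$ gives $s_0-1=g_{22}B_2\delta/\kappa_2$. Integrating the densities gives $N_2/N_1=(B_2/B_1)(1+\xi)$ with $\xi=\frac52\delta+O(\delta^2)$.

The operator $-\nabla\cdot(1-s)\nabla$ on the ellipsoid $s<1$ is symmetric and does not raise the degree of a polynomial. It therefore has a complete set of polynomial eigenfunctions $\chi$, each orthogonal to all polynomials of lower degree. Call the eigenvalue $2\Lambda$ and the degree $d$. For $s=r^2$ this is the $\Lambda$ of (1); for anisotropic traps see Refs. [5,16]. At $\delta=0$ the modes are

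$$u^0=v\chi,\qquad \beta v=\lambda_\pm Kv,\qquad \omega_0^2=\omega_\pm^2\Lambda ,$$

normalised by $v\cdot Kv=1$ and $\int_{s<1}\chi^2=1$. We assume that, within a given symmetry class, the level $\omega_0^2$ is not shared with the other branch or with another degree.

The perturbation changes the domain, so its remainder needs an estimate. First, every eigenvalue tends to its unperturbed value as $\delta\to0$. In the min-max principle, polynomial trial functions give the upper bound. For the lower bound, (9) holds uniformly in $\delta$. Orthonormal modes of bounded frequency therefore have subsequences converging in mean square to orthonormal limits, and $\mathcal N$ can only decrease in the limit.

Next consider $R(w)=\mathcal N(u^0,w)-\omega_0^2\mathcal D(u^0,w)$, with the forms taken at $\delta>0$. Integration by parts produces no surface terms, because the densities are continuous and vanish at their edges. What remains is the integral of $w_2$ against a function that is $O(\delta)$ for $s<1$ and bounded in the shell. By (9) and Schwarz's inequality,

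$$|R(w)|\le{\rm const}\;\delta\,|\ln\delta|^{1/2}\,\|w\| .\tag{27}$$

Expand $u^0$ in the exact modes $u^{(k)}$, for which $R(u^{(k)})=(\omega_k^2-\omega_0^2)\mathcal D(u^0,u^{(k)})$. By (27), $u^0$ differs in norm by $O(\delta|\ln\delta|^{1/2})$ from its projection $u$ onto the modes emerging from $\omega_0^2$. Counting dimensions, each of these modes is such a projection for a suitable $u^0$. Its frequency obeys $(\omega^2-\omega_0^2)\mathcal D(u^0,u)=R(u)$, with $\mathcal D(u^0,u)=1+O(\delta)$. Applying (27) to $u-u^0$ gives

$$\omega^2-\omega_0^2=R(u^0)+O(\delta^2\ln\delta).$$

Two integrals are needed for $R(u^0)$, and neither requires the explicit form of $\chi$:

$$S\equiv\oint_{s=1}\frac{\chi^2}{|\nabla s|}=\frac12\int_{s<1}\nabla\cdot(\mathbf x\chi^2)=d+\frac32,\qquad \int_{s<1}|\nabla\chi|^2=2\Lambda S .\tag{28}$$

The first holds because $\mathbf x\cdot\nabla\chi-d\chi$ has lower degree than $\chi$. The second follows from Green's formula, since $\nabla^2\chi$ has lower degree and the eigenvalue equation reduces to $\nabla s\cdot\nabla\chi=2\Lambda\chi$ on the surface.

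To first order, $\mathcal N$ changes through the increase $B_2\delta$ of $n_2$ in the core, and $\mathcal D$ through the shell. Thus

$$R(u^0)=\frac{\beta_2\delta}4\,v_2^2\,2\Lambda S-\omega_0^2\,\frac{s_0-1}{g_{22}}\,v_2^2S+O(\delta^2)
=\omega_0^2\,S\,\eta_\pm\Big(1-\frac{\omega_\pm^2}{\Omega_2^2}\Big)\delta+O(\delta^2),\tag{29}$$

where

$$\eta_\pm=\frac{\beta_2v_2^2}{\lambda_\pm}=\frac{g_{22}\beta_2-\lambda_\mp}{\lambda_\pm-\lambda_\mp}.\tag{30}$$

The last expression is the $22$ element of the spectral projector $vv^TK$ of $G\beta$. With $\delta=\frac25\xi+O(\xi^2)$ this proves (2).

For an excess of species 1 the labels are exchanged. The slope of $\ln\omega^2$ as a function of $\ln(N_2/N_1)$ therefore jumps at the special ratio by

$$\frac{2d+3}5\Big(1-\sum_i\frac{B_iv_i^2}{\kappa_i}\Big)=\frac{2d+3}5\;\frac{g_{12}\kappa_1\kappa_2}{\det G}\Big(\frac{v_1}{\kappa_1}-\frac{v_2}{\kappa_2}\Big)^2 .\tag{31}$$

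Here we used $B=K\kappa$ and $v\cdot Kv=1$. The jump has the sign of $g_{12}$, and it vanishes only if $v\propto\kappa$, that is, for the in-phase branch with $\Omega_1=\Omega_2$. In every other case the spectrum (1) sits at a kink.

These results can be tested by varying the populations in existing experiments. For the sodium mixture of Ref. [2], with equal masses, equal traps and $g_{11}=g_{22}=g$, the out-of-phase modes should follow

$$\omega^2\simeq\Omega^2\Lambda\,\frac{g-g_{12}}{g+g_{12}}\left[1+\frac{2d+3}5\,\frac{g_{12}}{g+g_{12}}\,\Big|\frac{N_2}{N_1}-1\Big|\right].\tag{32}$$

As in Refs. [5,6], our statements concern the hydrodynamic Thomas-Fermi equations. They require every layer to be thicker than the healing region at its edges, so in a finite cloud the kink will be rounded. We have not treated displaced traps, and for anisotropic traps we have only the expansion (2). For concentric isotropic traps, Eqs. (24)–(26) reduce the spectrum with interphase boundaries to the roots of one explicit function for each $l$. Together with the immiscible solution of Ref. [11], they give the modes of the spherically symmetric configurations on both sides of the miscibility transition.
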